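\documentclass[aps,prd,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{An exact invariant of quarkonium polarization under transverse momentum broadening in Pb+Pb collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A numerical study in the improved color evaporation model found no effect of cold nuclear matter on direct $J/\psi$ polarization. We determine which part of the polarization is exactly independent of transverse momentum broadening. The average over all momenta of $[\lambda_\vartheta+\frac32(p_T^2/M^2)(\lambda_\vartheta+\lambda_\varphi)]/(3+\lambda_\vartheta)$ in the Collins-Soper frame is unchanged by randomly directed kicks of any size and number from both nuclei, and by energy loss. This holds for any production model, at any order in $\alpha_s$, and with feed down. No other polarization moment has this property. The differential polarization is unchanged only if it vanishes, and we derive a closed equation and a bound for its modification. Nuclear parton densities do shift the invariant, by an amount that $p$+Pb collisions fix up to second order in the shadowing.
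\end{abstract}

\maketitle

\section{Introduction}

How a heavy quark pair becomes a quarkonium state remains an open question in QCD. Nonrelativistic QCD (NRQCD) \cite{BBL} and the improved color evaporation model (ICEM) \cite{MaVogt} answer it differently but give similar spectra, so that much of the burden of testing them falls on the polarization. In nucleus-nucleus collisions the polarization may also record the interaction of the pair with the hot medium \cite{Brambilla,YangChen}. The effects of cold nuclear matter must be known before it can be used in this way.

The ALICE Collaboration has measured the $J/\psi$ polarization in Pb+Pb collisions at forward rapidity and found it to be small \cite{ALICE}. Cheung and Vogt \cite{CV22} calculated the cold matter baseline for direct $J/\psi$ in the ICEM at $\mathcal O(\alpha_s^3)$. They included nuclear parton densities (nPDFs) and Gaussian $k_T$ broadening, and saw no significant change from $p+p$ collisions. Stebel and Watanabe \cite{SW} found a similarly weak dependence for $p+A$ collisions, combining NRQCD with the color glass condensate. Both results are numerical and tied to one production model. They leave open whether any polarization observable is truly independent of the nucleus.

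Related analytic work has mostly concerned Drell-Yan pairs. Collins and Soper calculated the effect of parton $k_T$ on the lepton distribution \cite{CS}, and the same tilt of the collision axis was discussed for quarkonium in Ref.~\cite{Faccioli}. The frame-invariant parameter $\tilde\lambda$ \cite{Faccioli} is insensitive to tilts within the production plane, but not to tilts out of it \cite{Peng}. Fries {\it et al.} \cite{Fries} found that double hard scattering in a single nucleus leaves the Drell-Yan angular distribution in the Gottfried-Jackson frame unchanged. We know of no polarization observable that has been shown to survive kicks from both nuclei.

Here we construct such an observable and prove that it is unique. The polarization is written in terms of a complex decay angle in Sec.~\ref{sec:pol}. The cold nuclear matter effects are defined in Sec.~\ref{sec:cnm}. In Sec.~\ref{sec:res} we prove the invariance and uniqueness, obtain the change in the differential polarization, and include the nPDFs. The scope of the results is discussed in Sec.~\ref{sec:disc}.

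\section{Polarization in the ICEM and other models}
\label{sec:pol}

Let the $J/\psi$ have mass $M$, momentum $p$, rapidity $Y$ and transverse mass $m_T=(M^2+p_T^2)^{1/2}$. In the ICEM, the polarized cross section per unit $dY d^2p_T$ has the form \cite{CV21,CV22}
\begin{equation}
\sigma_{ij}=F_{J/\psi}\sum_{k,l}\int_M^{2m_D}\! dM_{c\bar c}\int dx_1dx_2\, f_k(x_1)f_l(x_2)\,\hat\sigma^{kl}_{ij},
\label{icem}
\end{equation}
where $k$ and $l$ label the partons, $i$ and $j$ label the polarization vectors, and $p=(M/M_{c\bar c})\,p_{c\bar c}$. We will not need the partonic cross sections $\hat\sigma$. We use only that the result is a sum over events whose production, hadronization and decay are Lorentz covariant. This is true at every order in $\alpha_s$, and it is equally true in NRQCD and in the color singlet model.

Let $\hat r$ and $\hat\phi$ be the transverse unit vectors along and perpendicular to $\vec p_T$, and let $\hat t=(\cosh Y,0,0,\sinh Y)$. The Collins-Soper (CS) axes are
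\begin{equation}
\begin{gathered}
e_x=(p_T\hat t+m_T\hat r)/M,\qquad e_y=\hat\phi,\\
e_z=(\sinh Y,0,0,\cosh Y).
\end{gathered}
\label{axes}
\end{equation}
From now on $\sigma$ is the real part of the matrix (\ref{icem}) in this Cartesian basis. The unpolarized cross section is $\sigma_U=\tr\sigma$, and $\rho=\sigma/\sigma_U$. Parity gives $\rho_{xy}=\rho_{yz}=0$.

The direction $\vec n$ of a massless decay lepton in the rest frame has the distribution $(3/8\pi)(1-\rho_{ij}n_in_j)$. It follows that
\begin{equation}
\overline{n_in_j}=(2\delta_{ij}-\rho_{ij})/5,
\label{nn}
\end{equation}
where the bar is the decay average. The usual parameters are
\begin{equation}
\begin{gathered}
\lambda_\vartheta=\frac{1-3\rho_{zz}}{1+\rho_{zz}},\qquad
\lambda_\varphi=\frac{\rho_{yy}-\rho_{xx}}{1+\rho_{zz}},\\
\lambda_{\vartheta\varphi}=\frac{-2\rho_{xz}}{1+\rho_{zz}},\qquad
\tilde\lambda=\frac{3\rho_{yy}-1}{1-\rho_{yy}}.
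\end{gathered}
\label{lambdas}
\end{equation}

For any four-vector $\ell$, write $\ell^\pm=\ell^0\pm\ell^3$ and $\ell_\perp=\ell^1+i\ell^2$. A massless lepton with pseudorapidity $\eta$ and azimuth $\phi$ is assigned the complex number $\zeta=\ell_\perp/\ell^+=e^{-\eta+i\phi}$. For the lepton pair we define
\begin{equation}
Z=\frac{\zeta_2+\zeta_1}{\zeta_2-\zeta_1}
=\coth\frac{\eta_1-\eta_2+i(\phi_2-\phi_1)}{2}.
\label{Zdef}
\end{equation}
For leptons that are back to back in azimuth, $Z$ reduces to the real variable $\tanh[(\eta_1-\eta_2)/2]$ of Refs.~\cite{Barr,Banfi}.

A longitudinal boost or a rotation about the beam multiplies both $\zeta$'s by the same number. To evaluate $Z$ we may therefore set the rapidity and azimuth of the $J/\psi$ to zero. Then $2\ell_{1,2}=p\pm Mn_ie_i$ gives
\begin{equation}
\zeta_{1,2}=\frac{p_T\pm V}{m_T\pm U},\qquad
Z=\frac{p_Tm_T-UV}{p_TU-m_TV},
\end{equation}
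with $U=p_Tn_x+Mn_z$ and $V=m_Tn_x+iMn_y$. The denominator of $Z$ is $M(p_Tn_z-Mn_x-im_Tn_y)$. Since $\vec n^{\,2}=1$, the numerator equals $(p_Tn_z-Mn_x-im_Tn_y)(m_Tn_z+ip_Tn_y)$. Hence
\begin{equation}
Z=(m_Tn_z+ip_Tn_y)/M .
\label{Zcs}
\end{equation}

Let $P_2(Z)=(3Z^2-1)/2$. Equations (\ref{nn}), (\ref{lambdas}) and (\ref{Zcs}) give
\begin{align}
\iota&\equiv\tfrac52\operatorname{Re}\overline{P_2(Z)}
=\frac14\Big[1-\frac{3(m_T^2\rho_{zz}-p_T^2\rho_{yy})}{M^2}\Big]\nonumber\\
&=\frac{1}{3+\lambda_\vartheta}\Big[\lambda_\vartheta+\frac{3p_T^2}{2M^2}(\lambda_\vartheta+\lambda_\varphi)\Big].
\label{iota}
\end{align}
The observable studied in this paper is its average over the yield,
\begin{equation}
I=\frac{\int dYd^2p_T\,\sigma_U\,\iota}{\int dYd^2p_T\,\sigma_U}
=\tfrac52\operatorname{Re}\langle P_2(Z)\rangle .
\label{I}
\end{equation}
It vanishes for unpolarized production and depends only on the lepton directions. Because $|Z|\le m_T/M$, it exists whenever $\langle p_T^2\rangle$ is finite, which we assume at every stage.

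\section{Cold nuclear matter effects in Pb+Pb collisions}
\label{sec:cnm}

We include nPDFs and $k_T$ broadening, as in Ref.~\cite{CV22}, and add energy loss. The nPDFs multiply the weight of each event by $R_1R_2$, where $R_1$ and $R_2$ are the nuclear modification ratios of the two incoming partons. Broadening and energy loss change the momenta in an event but not its weight or its partonic invariant mass.

A kick moves the spin as well as the momentum. To follow both, we use the two families of Lorentz transformations called null rotations,
\begin{equation}
\begin{aligned}
\Lambda_+(a)&:\quad \ell^+\to\ell^+,\quad \ell_\perp\to\ell_\perp+a\,\ell^+,\\
\Lambda_-(b)&:\quad \ell^-\to\ell^-,\quad \ell_\perp\to\ell_\perp+b^*\ell^-.
\end{aligned}
\label{null}
\end{equation}
The remaining component changes so as to preserve $\ell^2$.

Suppose that the right-moving parton, with momentum $k_1$, is given a transverse momentum $k_\perp$ at fixed $k_1^+$ while the left-moving parton is untouched. The new initial state is the image of the old one under $\Lambda_+(k_\perp/k_1^+)$. By covariance, so is the final state, including its spin. A kick to the other parton is described by $\Lambda_-$.

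The same transformations describe eikonal rescattering of a color octet pair that is too small to be resolved by the field of the nucleus. Such scattering conserves one light-cone momentum and the corresponding light-front helicity, and this is how Eq.~(\ref{null}) acts on a state \cite{KS,BKS}. We model energy loss as a rapidity shift \cite{AP} that does not flip the spin, that is, as a longitudinal boost.

Lorentz transformations act on $\zeta$ as M\"obius maps \cite{PR}. In particular, $\Lambda_+$ shifts $\zeta$ by $a$ and $\Lambda_-$ shifts $1/\zeta$ by $b$. All of the above effects are thus special cases of
\begin{equation}
\zeta\to c\,\frac{\zeta+a}{1+b\zeta},\qquad |ab|<1,\quad c\neq0.
\label{mobius}
\end{equation}
When $a$ and $b$ are both nonzero, the two incoming partons are tilted at once.

We allow any finite sequence of steps (\ref{mobius}), subject to one condition. {\it At each step, given the event, the earlier steps and the moduli $|a|$ and $|b|$, the phases of $a$ and $b$ are independent and uniform.} This says that the kicks have random directions and that the two nuclei choose them independently. The moduli may have any distribution. They may depend on the flavor, color, mass and momentum of the event and on the impact parameter. The factor $c$ is unrestricted. The intrinsic $k_T$ of the proton is a step of the same kind.

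Decays commute with Lorentz transformations. A step applied to a $\chi_c$ or $\psi$(2S) is therefore a step applied to the leptons at the end of its decay chain. Feed down is included in this way with its exact kinematics.

\section{Results}
\label{sec:res}

{\it The invariant.} Our main result is that {\it $I$ is unchanged by any sequence of kicks and rapidity shifts of the kind defined in Sec.~\ref{sec:cnm}.}

It suffices to consider one step. Inserting Eq.~(\ref{mobius}) into Eq.~(\ref{Zdef}), we find that $c$ cancels and
\begin{equation}
Z'=CZ+\frac{2(a+b\zeta_1\zeta_2)}{(1-ab)(\zeta_2-\zeta_1)},\qquad C=\frac{1+ab}{1-ab}.
\label{Zprime}
\end{equation}
We first average over $(a,b)\to(e^{i\chi}a,e^{-i\chi}b)$, which leaves $C$ fixed. Using $4\zeta_1\zeta_2/(\zeta_2-\zeta_1)^2=Z^2-1$ and $4ab/(1-ab)^2=C^2-1$, we obtain
\begin{equation}
\langle Z'^2\rangle_\chi=C^2Z^2+\tfrac12(C^2-1)(Z^2-1).
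\end{equation}
This is the Legendre addition theorem at complex angles,
\begin{equation}
\langle P_2(Z')\rangle_\chi=P_2(C)\,P_2(Z).
\label{addition}
\end{equation}
The factor $P_2(C)$ is an analytic function of $ab$ in the unit disk. Its average over the phase of $ab$ is therefore its value at the origin, $P_2(1)=1$. The mean of $P_2(Z')$ thus equals $P_2(Z)$ in every event, which proves the statement.

As a check, consider Drell-Yan production, where $\iota=1/4$ at the Born level. For $q\bar q\to\gamma^*g$, Collins found $\rho_{zz}=p_T^2/(2m_T^2)$ and $\rho_{yy}=1/2$ \cite{Collins}. This matrix also results from a single kick to either parton. Equation~(\ref{iota}) indeed gives $\iota=1/4$ at every $p_T$, although $\lambda_\vartheta$ falls from $1$ to $-1/3$.

Equation~(\ref{addition}) also shows what happens if the two kicks are correlated. A transverse boost of rapidity $\xi$ tilts both partons to the same side and has $C=\cosh\xi$. It multiplies $I$ by $1+\frac32\sinh^2\xi$. Boosting the pair transversely is thus not equivalent, for the polarization, to kicking the partons independently.

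{\it Uniqueness.} Consider a general moment $\int dYd^2p_T\,\tr(w\sigma)$. The weight $w(p_T,Y)$ is a real symmetric tensor, measurable and locally bounded, with $w_{xy}=w_{yz}=0$. This class includes the angular moments in any kinematic bin. We show that {\it if a moment is unchanged by all kicks for every $\sigma$, then $\tr(w\rho)$ is a linear combination of $1$ and $\iota$.}

Write $r=p_T$ and introduce, in CS components,
\begin{equation}
v=(r,0,M)/m_T,\qquad u=(M,0,-r)/m_T .
\label{uv}
\end{equation}
The vector $v$ is opposite to the left-moving beam in the $J/\psi$ rest frame, so it is a Gottfried-Jackson axis. Since $\Lambda_+$ leaves that beam unchanged, it carries $v$ into $v$.

The transformations $\Lambda_+$ compose additively. Hence, if we use them to transport a frame outward from $p_T=0$, they all act in that frame as translations of $\vec p_T$ at fixed $p^+$, with no rotation of the spin. By reflection symmetry, radial transport preserves $e_y$. In the transported frame, $v$ is therefore the fixed third axis, while $u$ and $e_y$ turn with the azimuth $\phi$ of the $J/\psi$ like the polar unit vectors of a plane.

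Take $\sigma$ concentrated at a single $(p_T,Y)$ and apply a kick $\Lambda_+$ of fixed size. Invariance then says that each component of $w$ in the transported frame equals its mean over every circle in the $\vec p_T$ plane. Each component is therefore harmonic. The components have azimuthal dependence $e^{im\phi}$ with $|m|\le2$, and a regular harmonic function with this dependence is proportional to $r^{|m|}$. Thus
\begin{equation}
w=T\one+A(\one-3vv)+Br(uv+vu)+Dr^2(uu-e_ye_y),
\label{wplus}
\end{equation}
where $T$, $A$, $B$ and $D$ depend only on $p^+$. Invariance under $\Lambda_-$ gives the mirror image of this form under $z\to-z$, with coefficients $T'$, $A'$, $B'$ and $D'$ that depend only on $p^-$.

The trace $3T(p^+)=3T'(p^-)$ must be constant, and we subtract it. We set $M=1$ and $s=r^2=p^+p^--1$. Equation~(\ref{wplus}) becomes
\begin{align}
w_{yy}&=A-Ds,\label{wyy}\\
m_T^2w_{xz}/r&=-3A+B(1-s)-Ds,\label{wxz}\\
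m_T^2w_{zz}&=A(s-2)-2Bs+Ds^2.\label{wzz}
\end{align}
The primed equations are the same, except for an overall sign in Eq.~(\ref{wxz}). The left sides of Eqs.~(\ref{wyy}) and (\ref{wxz}) are thus of first degree in $p^-$ at fixed $p^+$, and also in $p^+$ at fixed $p^-$. It follows that
\begin{align}
w_{yy}&=\alpha_0+\alpha_1s+\alpha_+p^++\alpha_-p^-,\nonumber\\
m_T^2w_{xz}/r&=\gamma_0+\gamma_1s+\gamma_+p^++\gamma_-p^-
\end{align}
with constant coefficients. Substituting $p^-=(1+s)/p^+$ gives $A=\alpha_0+\alpha_+p^++\alpha_-/p^+$ and $D=-\alpha_1-\alpha_-/p^+$.

At $s=1$, $B$ drops out of Eq.~(\ref{wxz}). That equation and its primed counterpart then require, respectively,
\begin{align}
\gamma_0+\gamma_1&=\alpha_1-3\alpha_0,&\gamma_+&=-3\alpha_+,&\gamma_-&=-\alpha_-,\nonumber\\
\gamma_0+\gamma_1&=3\alpha_0-\alpha_1,&\gamma_+&=\alpha_+,&\gamma_-&=3\alpha_-.
\end{align}
Hence $\alpha_\pm=\gamma_\pm=0$, $\alpha_1=3\alpha_0$ and $\gamma_1=-\gamma_0$. This leaves $A=A'=\alpha_0$, $D=D'=-3\alpha_0$, $B=3\alpha_0+\gamma_0$ and $B'=3\alpha_0-\gamma_0$. Equation~(\ref{wzz}) requires $B=B'$, so $\gamma_0=0$ and
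\begin{equation}
w=\alpha_0\operatorname{diag}(1,\,1+3s,\,-2-3s).
\label{wfinal}
\end{equation}
For this weight $\tr(w\rho)=4\alpha_0\iota$, which completes the proof.

The conclusion extends to ratios $F/G$ of two linearly independent moments, such as $\lambda_\vartheta$ or $\tilde\lambda$ in a bin. If a kick shifts the moments by $\Delta F$ and $\Delta G$, invariance of the ratio means $G\Delta F=F\Delta G$. Adding events that receive no kick varies $(F,G)$ over an open set without changing the shifts. Both shifts must therefore vanish.

More is conserved if only $\Lambda_+$ acts, as for rescattering on a single left-moving nucleus. Every weight (\ref{wplus}) is harmonic and then gives an invariant. With polar axis $v$, the averages of $\lambda_\vartheta$, $p_T\lambda_{\vartheta\varphi}$ and $p_T^2\lambda_\varphi$, each divided by $3+\lambda_\vartheta$, are unchanged by broadening in every bin of $p^+$.

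{\it Differential polarization.} To follow the polarization at fixed $p_T$ and $Y$, we need to specify the kicks. In this part we let the $J/\psi$ receive a momentum $\vec k$ from each nucleus, with a continuous positive density $g(|\vec k|)$ that is the same for all events. A Gaussian is an example. The two possible orders of the kicks are given equal weight, and the $p+p$ cross section is taken to be continuous, bounded and integrable.

Let $\Lambda$ be the resulting product of two null rotations for a $J/\psi$ of momentum $p$. Each kick preserves the measure $dYd^2p_T$. The opposite kicks in the opposite order undo $\Lambda$ and are equally probable. The broadened cross section is therefore
\begin{equation}
\sigma'(p)=\mathrm E\big[\Lambda^{-1}\!\cdot\sigma(\Lambda p)\big],
\label{map}
\end{equation}
where $\mathrm E$ is the average over kicks and the dot denotes the Lorentz transformation of a tensor. No production model enters this relation.

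We now show that {\it Eq.~(\ref{map}) leaves the polarization unchanged at all momenta if and only if the $J/\psi$ is unpolarized.} Sufficiency is clear. Conversely, $\rho'=\rho$ means
\begin{equation}
\mathrm E\big[\sigma_U(\Lambda p)\{\rho(p)-\Lambda^{-1}\!\cdot\rho(\Lambda p)\}\big]=0 .
\end{equation}
We multiply by $\sigma(p)$, take the trace, integrate over $p$, and symmetrize under $(p,\Lambda)\to(\Lambda p,\Lambda^{-1})$. The result is
\begin{multline}
\int dYd^2p_T\,\mathrm E\Big[\sigma_U(p)\,\sigma_U(\Lambda p)\\
\times\tr\{\rho(p)-\Lambda^{-1}\!\cdot\rho(\Lambda p)\}^2\Big]=0 .
\end{multline}
The integrand is continuous and nonnegative, so it vanishes. Setting either kick to zero shows that, where $\sigma_U>0$, the field $\rho$ is invariant under all small $\Lambda_+$ and $\Lambda_-$. These correspond to the upper and lower unit triangular matrices of $SL(2,\mathbb C)$, and products of small ones give every Lorentz transformation near the identity. In particular, $\rho(p)$ is invariant under rotations in the rest frame of $p$. Hence $\rho=\one/3$.

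The independence reported in Ref.~\cite{CV22} can thus only be approximate for such kicks. To find the size of the change, we use the transported frame again. A Gaussian kick of type $\Lambda_+$ acts there as $\exp(\langle k^2\rangle L_+/4)$, where $L_+$ is the flat Laplacian in $\vec p_T$ at fixed $p^+$.

Let $J_i\sigma$ be the commutator of the matrix $\vec x\mapsto \vec e_i\times\vec x$ with $\sigma$. The axes (\ref{uv}) are rotated from the CS axes by $\arctan(r/M)$ about $e_y$, and $dY/dr=-r/m_T^2$ at fixed $p^+$. In CS components, $L_\pm=D_r^2+D_r/r+D_\phi^2$, with
\begin{equation}
D_r=\partial_r\mp\frac{r\partial_Y+MJ_y}{m_T^2},\qquad
D_\phi=\frac{MJ_z\pm rJ_x}{r\,m_T}.
\end{equation}
The lower signs, for $\Lambda_-$, follow by reflection.

For many soft kicks from two equal nuclei, with total mean square momentum $\delta$, the terms that change sign cancel. We obtain the closed equation
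\begin{equation}
\partial_\delta\sigma=\tfrac14L\sigma,\qquad L=\tfrac12(L_++L_-),
\label{evol}
\end{equation}
\begin{equation}
L=\partial_r^2+\frac{\partial_r}{r}+\frac{(r\partial_Y+MJ_y)^2}{m_T^4}
+\frac{J_x^2}{m_T^2}+\frac{M^2J_z^2}{r^2m_T^2}.
\label{L}
\end{equation}
It agrees through order $\delta^2$ with Eq.~(\ref{map}) for two Gaussian kicks of mean square $\delta/2$ each. Relativistic diffusion with spin has been studied in another setting in Ref.~\cite{Haba}.

Equation~(\ref{evol}) gives a bound to all orders in $\delta$. Let $\rho_0$ be the initial polarization, taken to be smooth, and let $X=\sigma-\sigma_U\rho_0$. The product rule gives $4\partial_\delta X=LX+\sigma_US$, where
\begin{align}
S={}&L\rho_0+2(\partial_r\ln\sigma_U)\,\partial_r\rho_0\nonumber\\
&+\frac{2r\,\partial_Y\ln\sigma_U}{m_T^4}(r\partial_Y+MJ_y)\rho_0 .
\end{align}
Since $X$ vanishes initially,
\begin{equation}
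X(\delta)=\tfrac14\int_0^\delta d\delta'\,e^{(\delta-\delta')L/4}\,[\sigma_US](\delta').
\end{equation}
The exponential is an average of Lorentz transformations. It preserves matrix inequalities and carries $\sigma_U(\delta')\one$ into $\sigma_U(\delta)\one$. Therefore
\begin{equation}
\|\rho-\rho_0\|\le\tfrac14\,\delta\,\sup\|S\|,
\label{bound}
\end{equation}
where the norm is the largest absolute eigenvalue and the supremum is over momenta and $0\le\delta'\le\delta$.

As an example, take a rapidity plateau with constant $\lambda_\vartheta=\lambda$ and $\lambda_\varphi=\lambda_{\vartheta\varphi}=0$ in the CS frame. With $h=\rho_{xx}-\rho_{zz}=2\lambda/(3+\lambda)$,
\begin{equation}
S=\frac{2h}{m_T^4}\operatorname{diag}(-M^2,\,-m_T^2,\,M^2+m_T^2).
\end{equation}
Thus $\|\rho-\rho_0\|\le|h|\delta/M^2$ for any $p_T$ spectrum. To first order in $\delta$,
\begin{align}
\Delta\lambda_\vartheta&=-\lambda(3+\lambda)\,\frac{(M^2+m_T^2)\,\delta}{4m_T^4},\nonumber\\
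\Delta\lambda_\varphi&=-\lambda\,\frac{p_T^2\,\delta}{4m_T^4},
\label{first}
\end{align}
and at this order the bound is attained at $p_T=0$.

Reference~\cite{CV22} uses an additional $0.41$~GeV$^2$ from each lead nucleus. If the $J/\psi$ receives all of it, $\delta/M^2=0.085$. For $|\lambda|\le0.2$, the bound then gives $|\Delta\lambda_\vartheta|<0.032$ at every $p_T$. For small $\lambda$, Eq.~(\ref{first}) reduces $|\lambda_\vartheta|$ by 13\% at $p_T=0$ and by 5\% at $p_T=3$~GeV. The absolute change is small because the polarization is weak to begin with, which is consistent with the numerical finding of Ref.~\cite{CV22}.

Equation~(\ref{evol}) also shows how $I$ behaves in a finite rapidity window. We contract it with the weight (\ref{wfinal}) and integrate over $\vec p_T$. The terms without $\partial_Y$ vanish on integration by parts, because $Lw=0$. Using $(J_y\sigma)_{xx}=-(J_y\sigma)_{zz}=2\sigma_{xz}$, we are left with a continuity equation,
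\begin{equation}
\partial_\delta\!\int\! d^2p_T\,\sigma_U\iota=\partial_Y\mathcal J,
\label{cont}
\end{equation}
\begin{equation}
\mathcal J=\frac14\int d^2p_T\Big[\frac{p_T^2}{m_T^4}\,\partial_Y(\sigma_U\iota)+\frac{3p_T\,\sigma_{xz}}{Mm_T^2}\Big].
\end{equation}
The moment in a window changes only through the current at its edges, which to first order in $\delta$ is given by $p+p$ data. On a plateau it does not change at all.

{\it Nuclear parton densities.} We return to the general kicks of Sec.~\ref{sec:cnm}. Since the invariance holds event by event, it also holds after the events are reweighted. The full cold matter result is therefore
\begin{equation}
I_{AA}=\frac{\langle R_1R_2\,\iota\rangle_0}{\langle R_1R_2\rangle_0},
\label{IAA}
\end{equation}
where $\langle\cdots\rangle_0$ is the average over strictly collinear $p+p$ events. The intrinsic $k_T$, the broadening and the energy loss have all dropped out.

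Most of the remaining dependence can be taken from $p+A$ collisions at the same energy. The nuclear modification factors of the total yield are $R_{AA}=\langle R_1R_2\rangle_0$ and $R_{pA}=\langle R_1\rangle_0=\langle R_2\rangle_0$. For any constant $\bar R$,
\begin{equation}
R_1R_2=(R_1-\bar R)(R_2-\bar R)+\bar R(R_1+R_2)-\bar R^2 .
\end{equation}
We multiply by $\iota-I_{pp}$ and average. If the event weights are positive and $|R_{1,2}-\bar R|\le\epsilon$, then
\begin{multline}
\big|R_{AA}(I_{AA}-I_{pp})-2\bar R\,R_{pA}(I_{pA}-I_{pp})\big|\\
\le\epsilon^2\,\langle|\iota-I_{pp}|\rangle_0 .
\label{npdf}
\end{multline}
This relation holds however much the broadening and energy loss differ among the three systems.

\section{Discussion and Conclusions}
\label{sec:disc}

We have replaced the numerical observation that broadening does not affect the $J/\psi$ polarization by an exact statement. One moment, $I$, is independent of broadening by both nuclei and of energy loss, and no other is. The result applies to direct and prompt production in any covariant model, and to $\psi$(2S) and $\Upsilon$ as well. The differential parameters do change, and their change follows from the $p+p$ cross section through Eqs.~(\ref{map}) and (\ref{evol}).

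These statements are exact for the nuclear effects defined in Sec.~\ref{sec:cnm}, in which the pair is transported as a whole. They are not a theorem about all multiple scattering in QCD. They do not cover scattering that resolves the $c$ and $\bar c$ separately, as in Refs.~\cite{KMV,SW}, or recoil schemes in which the kicks alter the partonic invariant mass. Absorption and comover dissociation reweight the events, and they change $I$ if the survival probability is correlated with $\iota$. The nPDFs do not cancel in general, and for them we have only Eqs.~(\ref{IAA}) and (\ref{npdf}).

The Pb+Pb data of Ref.~\cite{ALICE} cover forward rapidity and $p_T>2$~GeV, so they do not determine $I$. A measurement would have to extend to $p_T=0$, with the rapidity acceptance treated through Eq.~(\ref{cont}). It would have a further advantage for studies of the hot medium. Unpolarized regenerated $J/\psi$ have $\iota=0$ at every momentum and do not contribute to the product $R_{AA}I_{AA}$. A departure of this product from its cold matter value, $\langle R_1R_2\,\iota\rangle_0$, could then not be attributed to such regeneration, or to the broadening and energy loss considered here.

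\begin{thebibliography}{99}
\bibitem{BBL} G.~T. Bodwin, E. Braaten, and G.~P. Lepage, Phys. Rev. D {\bf 51}, 1125 (1995).
\bibitem{MaVogt} Y.-Q. Ma and R. Vogt, Phys. Rev. D {\bf 94}, 114029 (2016).
\bibitem{Brambilla} N. Brambilla, S. Fang, T. Magorsch, and P. Panayiotou, arXiv:2611.06707.
\bibitem{YangChen} Y. Yang, A. Huang, and B. Chen, arXiv:2607.11028.
\bibitem{ALICE} S. Acharya {\it et al.} (ALICE Collaboration), Phys. Lett. B {\bf 815}, 136146 (2021).
\bibitem{CV22} V. Cheung and R. Vogt, arXiv:2203.10154.
\bibitem{SW} T. Stebel and K. Watanabe, arXiv:2103.01724.
\bibitem{CS} J.~C. Collins and D.~E. Soper, Phys. Rev. D {\bf 16}, 2219 (1977).
\bibitem{Faccioli} P. Faccioli, C. Louren\c{c}o, J. Seixas, and H.~K. W\"ohri, Eur. Phys. J. C {\bf 69}, 657 (2010), arXiv:1006.2738.
\bibitem{Peng} J.-C. Peng {\it et al.}, arXiv:1808.04398.
\bibitem{Fries} R.~J. Fries, B. M\"uller, A. Sch\"afer, and E. Stein, arXiv:hep-ph/9907567.
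\bibitem{CV21} V. Cheung and R. Vogt, arXiv:2102.09118.
\bibitem{Barr} A.~J. Barr, J. High Energy Phys. 02 (2006) 042.
\bibitem{Banfi} A. Banfi {\it et al.}, arXiv:1009.1580.
\bibitem{KS} J.~B. Kogut and D.~E. Soper, Phys. Rev. D {\bf 1}, 2901 (1970).
\bibitem{BKS} J.~D. Bjorken, J.~B. Kogut, and D.~E. Soper, Phys. Rev. D {\bf 3}, 1382 (1971).
\bibitem{AP} F. Arleo and S. Peign\'e, J. High Energy Phys. 03 (2013) 122.
\bibitem{PR} R. Penrose and W. Rindler, {\it Spinors and Space-Time}, Vol.~1 (Cambridge University Press, Cambridge, 1984).
\bibitem{Collins} J.~C. Collins, Phys. Rev. Lett. {\bf 42}, 291 (1979).
\bibitem{Haba} Z. Haba, arXiv:0907.0364.
\bibitem{KMV} Z.-B. Kang, Y.-Q. Ma, and R. Venugopalan, J. High Energy Phys. 01 (2014) 056.
\end{thebibliography}

\end{document}
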